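\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\PiU}{\Pi_{\mathrm u,\infty}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf A short proof that uniform Tur\'an densities fill an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
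Li, Liu and Pikhurko showed that every number sufficiently close to $1$ from below is the uniform Tur\'an density of a possibly infinite family of $3$-graphs. We give a short proof, which yields the interval $[0.999,1]$. Each value below $1$ comes from one explicit countable palette, whose Lagrangian is found by completing squares.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a $3$-uniform hypergraph (a \emph{$3$-graph}) with $n$ vertices, and let $e_H(U)$ count its edges inside a vertex set $U$. We call $H$ \emph{uniformly $(d,\eta)$-dense} if
\[
e_H(U)\ge d\tbinom{|U|}{3}-\eta n^3\qquad\text{for all }U\subseteq V(H).
\]
A $3$-graph is \emph{$\cF$-free} if none of its subgraphs is a copy of a member of the family $\cF$. Consider the numbers $d\in[0,1]$ for which arbitrarily large $\cF$-free uniformly $(d,\eta)$-dense $3$-graphs exist for every $\eta>0$. Their supremum is the \emph{uniform Tur\'an density} $\piu(\cF)$. Let $\PiU$ be the set of values of $\piu$ on all families, finite or infinite. The empty family gives the value $1$.

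These densities go back to Erd\H{o}s and S\'os~\cite{ES}. The value $1/4$ for the $3$-graph with four vertices and three edges was found by Glebov, Kr\'al' and Volec~\cite{GKV} and by Reiher, R\"odl and Schacht~\cite{RRS}. Reiher's survey~\cite{Reiher} describes the area. Lower bounds come from \emph{palettes}, which are rules for building a $3$-graph from a coloring of pairs. Lamaison~\cite{Lamaison} proved that finite palettes give arbitrarily good lower bounds for each forbidden $3$-graph, and Lin, Sun, Wang and Zhou~\cite{LSWZ} extended this to families.

Palettes also describe the shape of $\PiU$. King, Sales and Sch\"ulke~\cite{KSS} showed that $\PiU$ contains the Lagrangian of every finite palette. Combining this with the non-jumps of Frankl and R\"odl~\cite{FR}, they deduced that $\PiU$ is not well-ordered. Liu and Pikhurko~\cite{LP} found intervals of ordinary Tur\'an densities and an interval in which $\PiU$ is dense. Li, Liu and Pikhurko~\cite[Theorem~1.1]{LLP} then proved that $[1-\delta,1]\subseteq\PiU$ for some $\delta>0$. Li and Liu~\cite{LL} built on their construction in higher uniformities, and also showed that $\PiU$ is not closed.

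The proof in~\cite{LLP} places palettes on a tower of expanders supplied by the Bilu--Linial theorem~\cite{BL}. It controls their Lagrangians by a cubic spectral inequality summed over all levels. It then passes to the limit using the palette characterization~\cite{Lamaison,LSWZ} and the palette separation theorem~\cite{KKLT}, and reaches $1$ by taking joins. We prove the same theorem, with a numerical value of $\delta$, without any of these ingredients.

\begin{theorem}\label{thm:main}
We have $[1-10^{-3},1]\subseteq\PiU$. Hence $\PiU$ has positive Lebesgue measure, and its Hausdorff dimension is $1$.
\end{theorem}

The argument has two parts. First, we show that the Lagrangian of a countable palette is a uniform Tur\'an density provided that the palette is \emph{tame} (Proposition~\ref{prop:tame}). Roughly, tameness means that the palette differs from a finite one only along a graph of bounded degree. The proof counts edges in vertex links, and it extends the result of~\cite{KSS} to these infinite palettes.

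Second, we write down a tame palette with a prescribed Lagrangian. It consists of $q+1$ equal blocks, each divided into layers of sizes $m_1,m_2,\ldots$\,. When the blocks have equal weights, the total weight of the forbidden triples is governed by a tridiagonal quadratic form with coefficients $q/m_\ell$. These coefficients are finely spaced, so a greedy choice of the $m_\ell$ gives the form the required minimum (Lemma~\ref{lem:layers}). A tangent line shows that equal block weights are optimal (Lemma~\ref{lem:tangent}). The greedy choice along a path is modeled on Shearer's construction~\cite{Shearer} of limit points of spectral radii of graphs.

We use three outside results: the regularity lemma for graphs, Ramsey's theorem and McDiarmid's inequality. Section~\ref{sec:prelim} derives what we need from them. Sections~\ref{sec:tame} and~\ref{sec:palette} carry out the two parts above, Section~\ref{sec:interval} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} contains two remarks.

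\section{Preliminaries}\label{sec:prelim}

We put $[k]\coloneqq\{1,\ldots,k\}$. All $3$-graphs are finite, and $\|\cdot\|$ denotes the Euclidean norm.

\subsection{Countable palettes}

A \emph{palette} $P=(C,T)$ consists of a nonempty countable set $C$ of colors and a set $T\subseteq C^3$. The triples outside $T$ are \emph{forbidden}. A \emph{weighting} is a probability vector $\bx=(x_a)_{a\in C}$, and the \emph{Lagrangian} of $P$ is
\[
\lambda(P)\coloneqq\sup_{\bx}\Lambda_P(\bx),
\qquad\text{where}\quad
\Lambda_P(\bx)\coloneqq\sum_{(a,b,c)\in T}x_ax_bx_c .
\]
A $3$-graph is \emph{$P$-colorable} if its vertices can be ordered, and its pairs given colors $\phi(uv)\in C$, so that $(\phi(uv),\phi(uw),\phi(vw))\in T$ whenever $u<v<w$ form an edge. Let $\cF_P$ be the family of all $3$-graphs that are not $P$-colorable. Colorability passes to subgraphs, so a $3$-graph is $\cF_P$-free exactly when it is $P$-colorable.

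The usual random construction (see \cite[Lemma~3.4]{KSS} or~\cite{LLP}) does not need $C$ to be finite.

\begin{lemma}\label{lem:lower}
Every palette $P$ satisfies $\piu(\cF_P)\ge\lambda(P)$.
\end{lemma}

\begin{proof}
Fix a weighting $\bx$ and $\eta>0$. Color the pairs of $[n]$ independently according to $\bx$, and let $H$ consist of all $u<v<w$ with $(\phi(uv),\phi(uw),\phi(vw))\in T$. Then $H$ is $P$-colorable, and $e_H(U)$ has mean $\Lambda_P(\bx)\binom{|U|}3$.

McDiarmid's inequality~\cite{McD} concerns a function of $k$ independent variables that changes by at most $b$ when one variable is altered. It states that the function falls below its mean by more than $t$ with probability at most $\exp(-2t^2/(kb^2))$. For $e_H(U)$ we take $k=\binom n2$, $b=n$ and $t=\eta n^3$. Thus $H$ fails to be uniformly $(\Lambda_P(\bx),\eta)$-dense with probability at most $2^n\exp(-4\eta^2n^2)$, which tends to $0$.
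\end{proof}

\subsection{A regular subset}

Suppose that the pairs of a set $V$ are colored by a finite set $\Theta$. For $X,Y\subseteq V$, let $e_\theta(X,Y)$ count the $(v,w)\in X\times Y$ such that $v\ne w$ and $vw$ has color $\theta$. Call disjoint $m$-sets $V_1,V_2$ a \emph{$\gamma$-regular pair} if
\[
\Bigl|e_\theta(X,Y)-\frac{e_\theta(V_1,V_2)}{m^2}|X||Y|\Bigr|\le\gamma m^2
\qquad\text{for all }\theta\in\Theta,\ X\subseteq V_1,\ Y\subseteq V_2 .
\]
We use the following form of Szemer\'edi's regularity lemma for several colors.

\begin{theorem}[{see \cite[Theorem~1.18]{KS}}]\label{thm:regularity}
Given $\Theta$, $\gamma>0$ and an integer $R$, there is $R'$ with the following property. Every $\Theta$-coloring of the pairs of a sufficiently large $n$-set admits disjoint sets $V_1,\ldots,V_k$ of a common size $m\ge n/(2k)$, with $R\le k\le R'$, such that all but at most $\gamma\binom k2$ of their pairs are $\gamma$-regular.
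\end{theorem}

Together with Ramsey's theorem, this gives one large set on which every color is quasirandom. The statement and its proof are standard; for graphs, see Conlon and Fox~\cite[Section~5.2]{CF}.

\begin{lemma}\label{lem:subset}
Given $\Theta$ and $\xi>0$, there is $\kappa>0$ with the following property. Every $\Theta$-coloring of the pairs of a sufficiently large $n$-set admits a subset $U$ with $|U|\ge\kappa n$ and numbers $p_\theta\in[0,1]$ such that
\[
\bigl|e_\theta(X,Y)-p_\theta|X||Y|\bigr|\le\xi|U|^2
\qquad\text{for all }\theta\in\Theta\text{ and }X,Y\subseteq U.
\]
\end{lemma}

\begin{proof}
Put $r\coloneqq\lceil3/\xi\rceil$, and let $R\ge r$ be such that every coloring of $K_R$ with $(r+1)^{|\Theta|}$ colors has a monochromatic $K_r$. Apply Theorem~\ref{thm:regularity} with $\gamma=R^{-2}$. A random choice of $R$ of the sets $V_i$ contains on average at most $\gamma\binom R2<1$ irregular pairs, so some choice contains none. Label each of its pairs by the vector of its color densities, rounded down to multiples of $1/r$. Some $r$ of the sets have the same label $(p_\theta)$ on all their pairs. Let $U$ be their union, so that $|U|=rm\ge n/(2R')$.

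Split $X$ and $Y$ along these $r$ sets. Each ordered pair of distinct sets contributes an error of at most $(\gamma+1/r)m^2\le2m^2/r$, and each set paired with itself contributes at most $m^2$. The total is at most $3rm^2\le\xi|U|^2$.
\end{proof}

\section{Realizing tame palettes}\label{sec:tame}

Equality holds in Lemma~\ref{lem:lower} for finite palettes~\cite{KSS}, but it can fail for infinite ones. Indeed, Li and Liu~\cite{LL} give a countable palette of Lagrangian $2/9$ that colors every $3$-graph. The following conditions restore equality.

\begin{definition}\label{def:tame}
A palette $(C,T)$ is \emph{tame} if there are a map $a\mapsto\bar a$ from $C$ onto a finite set $\Theta$ of \emph{types}, a set $T_0\subseteq\Theta^3$, an integer $D$, and a symmetric relation $\sim$ on $C$ relating each color to at most $D$ colors, such that:
\begin{enumerate}
\item[\textup{(T1)}] $(a,b,c)\in T$ if and only if $(b,a,c)\in T$;
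\item[\textup{(T2)}] whether $(a,b,c)\in T$ depends only on $a$, $b$ and $\bar c$;
\item[\textup{(T3)}] if $a\not\sim b$, then $(a,b,c)\in T$ if and only if $(\bar a,\bar b,\bar c)\in T_0$.
\end{enumerate}
\end{definition}

For the upper bound we regularize only the types. The colors on the pairs leaving a vertex then form a weighting, and this weighting controls the number of edges that start at the vertex.

\begin{proposition}\label{prop:tame}
If $P$ is tame, then $\piu(\cF_P)=\lambda(P)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lower}, only the upper bound is needed. Let $d<\piu(\cF_P)$, and let $\eps$ be the reciprocal of a positive integer. The constants in $O(\cdot)$ will depend only on $|\Theta|$ and $D$. Take $\kappa$ from Lemma~\ref{lem:subset} with $\xi=\eps^2$. Choose a large uniformly $(d,\eps\kappa^3)$-dense $3$-graph $H$ that is $P$-colorable, with order $<$ and coloring $\phi$. Apply the lemma to the types of the colors $\phi(vw)$, obtaining $U$ and $(p_\theta)$. We may assume that $N\coloneqq|U|\ge1/\eps$.

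For $S\subseteq U\times U$ define the additive set function
\[
\Delta_\theta(S)\coloneqq\bigl|\{(v,w)\in S\colon v\ne w,\ \phi(vw)\text{ has type }\theta\}\bigr|-p_\theta|S|.
\]
Clearly $|\Delta_\theta(S)|\le|S|$. The minimum of two nonnegative numbers is at most their geometric mean, so for $X,Y\subseteq U$ we have
\begin{equation}\label{eq:box}
|\Delta_\theta(X\times Y)|\le\min\{\eps^2N^2,\,|X||Y|\}\le\eps N\,\frac{|X|+|Y|}2 .
\end{equation}

Fix $u\in U$. Put $W_u\coloneqq\{v\in U\colon v>u\}$, $n_u\coloneqq|W_u|$ and $X_a\coloneqq\{v\in W_u\colon\phi(uv)=a\}$. Let $S_\theta$ be the union of the boxes $X_a\times X_b$ such that $(a,b,c)\in T$ for the colors $c$ of type $\theta$; this is well defined by (T2). By (T3), the set $S_\theta$ arises from a disjoint union of at most $|\Theta|^2$ boxes, one for each suitable pair of types, by adding or removing some of the boxes $X_a\times X_b$ with $a\sim b$. Hence \eqref{eq:box} gives
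\[
|\Delta_\theta(S_\theta)|\le|\Theta|^2\eps^2N^2+\eps N\sum_{a\sim b}\frac{|X_a|+|X_b|}2\le(|\Theta|^2+D)\,\eps N^2 .
\]
Let $e_u$ count the edges inside $U$ whose least vertex is $u$. If $uvw$ is such an edge and $\phi(vw)$ has type $\theta$, then (T1) puts both $(v,w)$ and $(w,v)$ in $S_\theta$. Therefore
\begin{equation}\label{eq:link}
2e_u\le\sum_\theta p_\theta|S_\theta|+O(\eps N^2).
\end{equation}

If $n_u>0$, consider the weighting $x_a\coloneqq|X_a|/n_u$. It gives type $\theta$ the total weight $p_\theta+\Delta_\theta(\{u\}\times W_u)/n_u$, so
\[
\sum_\theta\Bigl(p_\theta+\frac{\Delta_\theta(\{u\}\times W_u)}{n_u}\Bigr)|S_\theta|=n_u^2\Lambda_P(\bx)\le\lambda(P)n_u^2 .
\]
Since $|S_\theta|\le n_u^2$, we deduce from \eqref{eq:link} that
\begin{equation}\label{eq:vertex}
2e_u\le\lambda(P)n_u^2+N\sum_\theta|\Delta_\theta(\{u\}\times W_u)|+O(\eps N^2).
\end{equation}
This also holds when $n_u=0$.

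To sum the middle term over $u$, cut $U$ into $1/\eps$ intervals with at most $2\eps N$ vertices each. Let $I$ be one of them, and let $Y$ be the set of vertices of $U$ after $I$. For $u\in I$, replacing $W_u$ by $Y$ changes $\Delta_\theta(\{u\}\times W_u)$ by at most $2\eps N$. Splitting $I$ according to the sign of $\Delta_\theta(\{u\}\times Y)$ and applying \eqref{eq:box} to both parts gives $\sum_{u\in I}|\Delta_\theta(\{u\}\times Y)|\le2\eps^2N^2$. Thus $\sum_{u\in U}|\Delta_\theta(\{u\}\times W_u)|\le4\eps N^2$.

Now sum \eqref{eq:vertex} over $u$, using $\sum_un_u^2\le N^3/3$. As $N\ge\kappa|V(H)|$, the density of $H$ gives
\[
d\binom N3-\eps N^3\le e_H(U)\le\lambda(P)\frac{N^3}6+O(\eps N^3).
\]
Hence $d\le\lambda(P)+O(\eps)$, and we let $\eps\to0$.
\end{proof}

\section{The layered palette and its losses}\label{sec:palette}

Throughout this section, $q\ge1000$ is an integer, $M\coloneqq q+1$, and $0\le\beta\le1+1/q$. We aim for a tame palette with Lagrangian $1-1/M-\beta/M^2$. We first define the palette for arbitrary layer sizes, then choose the sizes, and finally compare different block weights.

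\subsection{The palette}

Let $m_1,m_2,\ldots\in[4q]$. Take disjoint \emph{layers} $L_1,L_2,\ldots$ with $|L_\ell|=m_\ell$, and let $L$ be their union together with one extra element $0$, which will hold the unused weight. Two elements of $L$ are \emph{adjacent} if one lies in $L_\ell$ and the other in $L_{\ell+1}$ for some $\ell\ge1$. Two elements \emph{agree} if both lie in $L_1$ or both lie outside $L_1$.

The palette $P$ has color set $[M]\times L$, and $\{i\}\times L$ is its $i$th \emph{block}. A triple $\bigl((i,a),(j,b),(k,c)\bigr)$ is forbidden precisely in the following cases:
\begin{enumerate}
\item[(F1)] $i=j=k$, and $a,b$ are not adjacent;
\item[(F2)] $i=j\ne k$, and $a=b\ne0$;
\item[(F3)] $k=i\ne j$ and $c$ agrees with $a$, or $k=j\ne i$ and $c$ agrees with $b$.
\end{enumerate}

Let $\cY$ be the set of nonnegative sequences $\by=(y_1,y_2,\ldots)$ with sum at most $1$. For $\by\in\cY$ and $s\in[0,1]$, put
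\[
A(\by)\coloneqq(2y_1-1)^2+\sum_{\ell\ge1}\frac{y_\ell^2}{m_\ell},
\qquad
B(\by)\coloneqq2\sum_{\ell\ge1}y_\ell y_{\ell+1},
\qquad
f(s,\by)\coloneqq1+(1-s)A(\by)-sB(\by).
\]
Note that $0\le A\le2$. Also $0\le B\le2(y_1+y_3+\cdots)(y_2+y_4+\cdots)\le1/2$, so $f\ge1/2$.

The weight lost to forbidden triples splits into one term for each block.

\begin{lemma}\label{lem:loss}
The palette $P$ is tame. Given a weighting $\bx$, let $s_i$ be the weight of the $i$th block, and choose $\by^{(i)}\in\cY$ so that $\{i\}\times L_\ell$ has weight $s_iy^{(i)}_\ell$ for all $\ell$. Then
\begin{equation}\label{eq:loss}
1-\Lambda_P(\bx)\ge\sum_{i=1}^Ms_i^2f(s_i,\by^{(i)}),
\end{equation}
with equality if $\bx$ is constant on each set $\{i\}\times L_\ell$.
\end{lemma}

\begin{proof}
Let the type of $(i,a)$ record $i$ and whether $a\in L_1$. Write $(i,a)\sim(j,b)$ if $i=j$ and $a,b$ are equal or adjacent, so that $D=8q+1$ works. Conditions (T1) and (T2) are visible from the rules. If the first two colors are unrelated, then (F1) reduces to $i=j=k$, (F2) never applies, and (F3) involves only types. This gives (T3).

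The three rules concern disjoint sets of triples, and each forbidden triple has exactly one block that occurs at least twice in it. Consider the triples for which this is the $i$th block, and write $s=s_i$ and $\by=\by^{(i)}$. Those forbidden by (F1) have total weight $s^3(1-B(\by))$. By the Cauchy--Schwarz inequality in each layer, those forbidden by (F2) have weight
\[
(1-s)\sum_{a\ne0}x_{(i,a)}^2\ge s^2(1-s)\sum_{\ell\ge1}\frac{y_\ell^2}{m_\ell},
\]
with equality if $\bx$ is constant on each layer of the block. Those forbidden by (F3) have weight
\[
2s^2(1-s)\bigl(y_1^2+(1-y_1)^2\bigr)=s^2(1-s)\bigl(1+(2y_1-1)^2\bigr).
\]
The three expressions add up to $s^2f(s,\by)$.
\end{proof}

\subsection{Choosing the layer sizes}

For a block of weight $1/M$ we have
\begin{equation}\label{eq:balanced}
f(1/M,\by)=1+\frac{qA(\by)-B(\by)}M .
\end{equation}
We choose the layer sizes one at a time so that $qA-B$ becomes $\beta$ plus a sum of squares.

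\begin{lemma}\label{lem:layers}
There are $m_1,m_2,\ldots\in[4q]$ and $\by^*\in\cY$ such that
\[
qA(\by)-B(\by)\ge\beta+\|\by-\by^*\|^2\qquad\text{for all }\by\in\cY,
\]
with equality at $\by=\by^*$.
\end{lemma}

\begin{proof}
For every $r\in[0,5]$ there is $m\in[4q]$ with $q/m-r\in[\frac14,\frac13]$. Indeed, $m\coloneqq\lfloor q/(r+\frac14)\rfloor$ is at least $190$, and
\[
0\le\frac qm-r-\frac14<\frac qm-\frac q{m+1}<\frac{r+1/4}m<\frac1{12}.
\]
Put $t\coloneqq4q\beta/(q-\beta)\in[0,5]$, so that $qt/(4q+t)=\beta$. Apply the observation first with $r=t$, and then successively with $r=1/\tau_\ell\in[3,4]$. This gives $m_\ell\in[4q]$ and $\tau_\ell\in[\frac14,\frac13]$ with
\begin{equation}\label{eq:recursion}
\frac q{m_1}=t+\tau_1,
\qquad
\frac q{m_{\ell+1}}=\frac1{\tau_\ell}+\tau_{\ell+1}\quad(\ell\ge1).
\end{equation}
Comparing coefficients, we see that every square-summable real sequence $(z_\ell)$ satisfies
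\begin{equation}\label{eq:squares}
\sum_{\ell\ge1}\frac q{m_\ell}z_\ell^2-2\sum_{\ell\ge1}z_\ell z_{\ell+1}
=tz_1^2+\sum_{\ell\ge1}\frac{(z_{\ell+1}-\tau_\ell z_\ell)^2}{\tau_\ell}.
\end{equation}

Define $y_1^*\coloneqq2q/(4q+t)\le1/2$ and $y^*_{\ell+1}\coloneqq\tau_\ell y^*_\ell$. These numbers have sum at most $3/4$, so $\by^*\in\cY$. Let $\by\in\cY$ and $\bh\coloneqq\by-\by^*$. Then
\[
q(2y_1-1)^2+ty_1^2=\beta+(4q+t)h_1^2
\quad\text{and}\quad
y_{\ell+1}-\tau_\ell y_\ell=h_{\ell+1}-\tau_\ell h_\ell .
\]
Applying \eqref{eq:squares} first to $\by$ and then to $\bh$, we obtain
\begin{align*}
qA(\by)-B(\by)-\beta
&=(4q+t)h_1^2+\sum_{\ell\ge1}\frac{(h_{\ell+1}-\tau_\ell h_\ell)^2}{\tau_\ell}\\
&=4qh_1^2+\sum_{\ell\ge1}\frac q{m_\ell}h_\ell^2-2\sum_{\ell\ge1}h_\ell h_{\ell+1}.
\end{align*}
This vanishes when $\bh=0$. Since $q/m_\ell\ge3$ for $\ell\ge2$, it is always at least $3\|\bh\|^2-2\|\bh\|^2$.
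\end{proof}

\subsection{Balancing the blocks}

Fix the layer sizes and $\by^*$ from Lemma~\ref{lem:layers}. By \eqref{eq:balanced}, we have $f_0\coloneqq f(1/M,\by^*)=1+\beta/M$. The next lemma says that the loss in a block never drops below the tangent to $s\mapsto s^2f(s,\by^*)$ at $s=1/M$.

\begin{lemma}\label{lem:tangent}
There is a real number $\mu$ such that, for all $s\in[0,1]$ and $\by\in\cY$,
\begin{equation}\label{eq:tangent}
s^2f(s,\by)\ge\frac{f_0}{M^2}+\mu\Bigl(s-\frac1M\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $E\coloneqq A+B$, $E^*\coloneqq E(\by^*)\in[0,3]$, $\mu\coloneqq2f_0/M-E^*/M^2$ and $\sigma\coloneqq s-1/M$. If $s\ge6/M$, then the left side of \eqref{eq:tangent} is at least $s^2/2\ge3s/M$, while the right side is at most $2f_0s/M\le3s/M$. So assume that $s<6/M$.

Let $\bh\coloneqq\by-\by^*$. Both sequences lie in $\cY$, and $|h_\ell|\le\|\bh\|$ for all $\ell$. Hence, on passing from $\by^*$ to $\by$, the three summands $(2y_1-1)^2$, $\sum y_\ell^2/m_\ell$ and $B(\by)$ of $E$ change by at most $4\|\bh\|$, $2\|\bh\|$ and $4\|\bh\|$, respectively. Together with \eqref{eq:balanced} and Lemma~\ref{lem:layers}, this gives
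\[
f(s,\by)=f(1/M,\by)-\sigma E(\by)
\ge f_0+\frac{\|\bh\|^2}M-\sigma E^*-10|\sigma|\,\|\bh\|
\ge f_0-\sigma E^*-25M\sigma^2 .
\]
Multiplying by $s^2$ and subtracting the right side of \eqref{eq:tangent}, we get
\[
s^2f(s,\by)-\frac{f_0}{M^2}-\mu\sigma
\ge\sigma^2\Bigl(f_0-E^*\Bigl(s+\frac1M\Bigr)-25Ms^2\Bigr)
\ge\sigma^2\Bigl(1-\frac{21}M-\frac{900}M\Bigr)\ge0.\qedhere
\]
\end{proof}

\section{The terminal interval}\label{sec:interval}

The range of $\beta$ is long enough for the values from consecutive $q$ to meet.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $1\in\PiU$, it suffices to consider $1-10^{-3}\le\alpha<1$. Put $q\coloneqq\lfloor1/(1-\alpha)\rfloor\ge1000$ and $M\coloneqq q+1$. Then $1/M<1-\alpha\le1/q$, so
\[
1-\alpha=\frac1M+\frac\beta{M^2}\qquad\text{for some }0<\beta\le1+\frac1q .
\]
Let $P$ be the palette of Section~\ref{sec:palette} with the layer sizes from Lemma~\ref{lem:layers}. For any weighting $\bx$, Lemmas~\ref{lem:loss} and~\ref{lem:tangent} give
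\[
1-\Lambda_P(\bx)\ge\sum_{i=1}^M\Bigl(\frac{f_0}{M^2}+\mu\Bigl(s_i-\frac1M\Bigr)\Bigr)=\frac{f_0}M=1-\alpha .
\]
Equality holds if every color in $[M]\times L_\ell$ has weight $y_\ell^*/(Mm_\ell)$ and every color $(i,0)$ has weight $(1-\sum_\ell y_\ell^*)/M$. Thus $\lambda(P)=\alpha$. Since $P$ is tame, Proposition~\ref{prop:tame} gives $\piu(\cF_P)=\alpha$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Unrolling \eqref{eq:recursion} shows that the layer sizes are the digits of a continued fraction,
\[
t=\frac q{m_1}-\cfrac1{\dfrac q{m_2}-\cfrac1{\dfrac q{m_3}-\cdots}}\;.
\]
This expansion takes the place of the base-$4$ expansion in~\cite{LLP}. We have not tried to optimize the constant $10^{-3}$.

The construction in~\cite{LLP} also presents each value as a limit along a chain of finite palettes linked by homomorphisms. That extra structure is used in~\cite{LLP,LL} to pass to $r$-graphs with $r\ge4$. Our proof does not produce such chains, and we make no claim about higher uniformities.

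\end{document}
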